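\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\operatorname{\mathbf{E}}}
\renewcommand{\Pr}{\operatorname{\mathbf{Pr}}}
\newcommand{\win}{\operatorname{win}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}

\title{Balanced Allocation on Hypergraphs with Any Number of Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
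We study the $d$-choice process on a dynamic $s$-uniform hypergraph with $n$ bins: each ball draws a random edge of the current hypergraph, samples $d$ of its bins, and joins a least loaded one. Greenhill, Mans and Pourmiri bounded the maximum load by $\log_d\log n+\Oh(1/\varepsilon)$ after some number $m\le n$ of balls, linear in $n$. They assumed $\beta$-balancedness, $\varepsilon$-visibility, a size condition and $d=o(\varepsilon\log n)$. We assume only the first two conditions and prove that, for \emph{every} $m\ge n$, the maximum load is with high probability at most
\[
\beta m/n+\log_d\log n+\Oh\big(1+1/(d\varepsilon)\big)+(d\log n)^{\Oh(1)}\sqrt{m/n^{1+\varepsilon}}.
\]
Neither expansion nor connectivity is needed. For fixed $d$ and $\varepsilon$, the last term is optimal up to its logarithmic factor. When $m\le n^{1+\varepsilon}/(\log n)^{\Oh(1)}$ we also determine the worst-case maximum load on regular hypergraphs, as a function of $d$, $s$ and $\varepsilon$, up to an absolute additive constant.
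\end{abstract}

\section{Introduction}

In the $d$-choice process, $m$ balls arrive one at a time, and each joins a least loaded bin among $d$ bins sampled from a set of $n$. For uniform samples and $m=n$, Azar et al.~\cite{ABKU} proved that the maximum load is $\log_d\log n+\Oh(1)$ with high probability. Berenbrink et al.~\cite{BCSV} extended this to the heavily loaded case, where the maximum load is $m/n+\log_d\log n+\Oh(1)$ for every $m$.

Locality constraints lead to models in which only certain sets of bins can be sampled together. Kenthapadi and Panigrahy~\cite{KP} let each of $n$ balls sample an edge of a $\Delta$-regular graph, and obtained the bound $\log_2\log n+\Oh(\log n/\log(\Delta/\log^4n))$. Godfrey~\cite{God} and Berenbrink et al.~\cite{BBFN} obtained constant maximum load when each ball inspects a whole hyperedge of logarithmic size. The work closest to ours is that of Greenhill, Mans and Pourmiri~\cite{GMP}, in which the hypergraph changes with time and a ball inspects only $d$ bins of its edge. They introduced the visibility parameter $\varepsilon$ and proved that there is some $m=\Omega(n)$, $m\le n$, for which the maximum load is at most $\log_d\log n+\Oh(1/\varepsilon)$. For $j$ times as many balls, and still at most $n$, their bound is multiplied by $j$. Their theorem requires $d=o(\varepsilon\log n)$ and a \emph{size property}: edges have $\Omega(\log n)$ bins, and each hypergraph has polynomially many edges.

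For $m\gg n$, bounds on the gap between maximum and average load have relied on global properties of a fixed graph. Peres, Talwar and Wieder~\cite{PTW} proved a gap of $\Oh(\log n)$ on expanders, and Los and Sauerwald~\cite{LS} proved $\Oh(\log\log n)$ on dense expanders. Bansal and Feldheim~\cite{BF} and Okechukwu~\cite{Ok2} analysed a non-greedy rule in terms of edge connectivity. On the cycle, the greedy rule has a polynomial gap~\cite{Ok1}. For arbitrary graphs, Bansal et al.~\cite{BPSS} gave a rule that is within a factor $\Oh(\log\log n)$ of the offline optimum. In the related queueing model, mean-field approximations are known on general graphs of large degree, over bounded time intervals~\cite{BMW} or in the steady state of a stable system~\cite{RM}.

We show that the local conditions of~\cite{GMP} already control the heavily loaded process. The gap stays at $\log_d\log n+\Oh(1)$ until the average load is nearly $n^\varepsilon$, and beyond that point no allocation rule can always keep it so small.

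\subsection{Our Results}

Logarithms are natural unless a base is shown. An event holds \emph{with very high probability} if it fails with probability at most $n^{-c}$, for a constant $c>0$.

\subsubsection*{Balanced Allocation on Hypergraphs}

A \emph{dynamic $s$-uniform hypergraph} is a deterministic sequence $(\HH^{(1)},\ldots,\HH^{(m)})$ of $s$-uniform hypergraphs on the set $[n]$ of bins. In round $t$ of the \emph{balanced allocation process}, ball $t$ draws a uniformly random edge $H_t$ of $\HH^{(t)}$ and a uniformly random $d$-subset $D_t$ of $H_t$. It joins a least loaded bin of $D_t$, chosen uniformly in case of a tie. A \emph{period} is a set of rounds $\{an+1,\ldots,(a+1)n\}$, where $a\ge0$ is an integer.

\begin{definition}
\underline{\sf Balancedness:} The dynamic hypergraph is \emph{$\beta$-balanced} if $\Pr[i\in H_t]\le\beta s/n$ for all $i$ and $t$.
\end{definition}

\begin{definition}
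\underline{\sf Visibility:} The dynamic hypergraph is \emph{$\varepsilon$-visible} if, for all distinct bins $i,j$, each period has at most $sn^{1-\varepsilon}$ rounds $t$ in which some edge of $\HH^{(t)}$ contains both $i$ and $j$.
\end{definition}

For $m=n$ these are the definitions of~\cite{GMP}. Regular hypergraphs have $\beta=1$. Throughout, $\beta\ge1$ is a constant, and the constants in $\Oh(\cdot)$ depend only on $\beta$. The letter $C$ denotes a sufficiently large absolute constant.

\begin{theorem}\label{thm:main}
Let $2\le d\le s\le n$, $\varepsilon\in(0,1)$ and $m\ge n$ be arbitrary functions of $n$. On every $\beta$-balanced, $\varepsilon$-visible dynamic $s$-uniform hypergraph, the maximum load after $m$ balls is with very high probability at most
\[
\frac{\beta m}{n}+\log_d\log n+\Oh\Big(1+\frac1{d\varepsilon}\Big)+(d\log n)^C\sqrt{\frac m{n^{1+\varepsilon}}}.
\]
\end{theorem}

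In the setting of~\cite{GMP}, we can therefore drop the size property, allocate all $n$ balls, and divide the term $1/\varepsilon$ by $d$.

\begin{corollary}\label{cor:light}
If in addition $m=n$ and $d=o(\varepsilon\log n)$, then with very high probability the maximum load is at most $\log_d\log n+\Oh(1+1/(d\varepsilon))$.
\end{corollary}

For constant $\varepsilon$ we can be more precise. It is enough to consider $s\le n^\varepsilon$, since the visibility condition holds automatically when $n^\varepsilon=s$. Put
\[
\ell^*=\log_d(\varepsilon\log n)+\frac{\log n}{d\log(n^\varepsilon s^{d-2})}.
\]

\begin{theorem}\label{thm:sharp}
In Theorem~\ref{thm:main}, suppose that $\varepsilon$ is fixed, $s\le n^\varepsilon$ and $m\le n^{1+\varepsilon}/(d\log n)^C$. Then with very high probability the maximum load is at most $\beta m/n+\ell^*+\Oh(1)$.
\end{theorem}

\underline{Proof Technique:} In place of witness trees, we attach to each bin a \emph{shadow}. This is a test bin that competes against the true loads of the other bins and does not affect them. Shadows are a version of the cavity process of Bramson, Lu and Prabhakar~\cite{BLP}. We show that, in expectation, bins may be replaced by independent shadows with an error of about $n^{-\varepsilon}$. This is the square of the error that concentration would give, and it is what allows us to reach $m\approx n^{1+\varepsilon}$.

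We then compare the laws of the shadows with solutions of the fluid equations $\dot v_k=v_{k-1}^d-v_k^d$ of~\cite{Mit}. The comparison adapts Kruzhkov's entropy inequalities~\cite{Kru} and holds separately for each $d$-set, which is why expansion plays no role. For very large $m$, the same comparison supplies a correction to the exponential potential of~\cite{PTW} that cancels nearly all of its second-order drift.

\bigskip

The next theorem gives the corresponding lower bounds. It is proved in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:lower}
Fix $\varepsilon\in(0,1)$ and $d\ge2$. Let $m\ge n$, and let $s$ be a divisor of $n$ with $d\le s\le n^\varepsilon$. For each of the following statements there is a regular, $\varepsilon$-visible dynamic $s$-uniform hypergraph on which it holds with probability $1-o(1)$.
\begin{enumerate}
\item[(i)] If $m\le n^{1+\varepsilon}/(d\log n)^C$, the maximum load is at least $m/n+\ell^*-\Oh(1)$, with an absolute implied constant.
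\item[(ii)] Under any rule that places each ball in its chosen edge, the maximum load is at least $m/n+c\sqrt{m\log n/n^{1+\varepsilon}}$, where $c=c(\varepsilon)>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
These examples have $n/s$ edges in each round, so they have the size property of~\cite{GMP} when $s\ge\log n$. We have not determined the best factor in the last term of Theorem~\ref{thm:main}. For fixed $d$ and $\varepsilon$ it lies between $\Omega(\sqrt{\log n})$ and a power of $\log n$, and we make no attempt to optimise $C$.
\end{remark}

\subsubsection*{Balanced Allocation on Graphs}

Theorem~\ref{thm:main} includes dynamic graphs as the case $s=2$. Its proof uses only the independence of the sets $D_t$ and the inequalities~\eqref{eq:w} below. These also hold for random edges of a $\Delta$-regular graph, with $\beta=1$ and $n^\varepsilon=\Delta$. This gives a heavily loaded version of the theorem of~\cite{KP}.

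\begin{corollary}
On every $\Delta$-regular graph with $\Delta\ge2$, and for every $m\ge n$, the two-choice process has with very high probability maximum load at most
\[
\frac mn+\log_2\log n+\Oh\Big(\frac{\log n}{\log\Delta}\Big)+(2\log n)^C\sqrt{\frac m{n\Delta}}.
\]
\end{corollary}

\section{Balanced Allocation on Hypergraphs}\label{sec:main}

In this section we state two key lemmas and deduce the upper bounds from them. We take $n$ sufficiently large, write $[y]_+=\max\{y,0\}$, and set
\[
h=\frac\beta n,\qquad \kappa=\beta d^2n^{-\varepsilon},\qquad L=\lceil d\log^2n\rceil,\qquad T=L^8,\qquad t_b=bTn .
\]
Let $w_t(D)=\Pr[D_t=D]$, $w_t(i)=\Pr[i\in D_t]$ and, for $i\ne j$, $w_t(i,j)=\Pr[i,j\in D_t]$. Rounds after $m$ contain no ball. Balancedness gives $w_t(i,j)\le(\beta s/n)(d/s)^2$, and $w_t(i,j)=0$ when the pair is not visible. Hence
\begin{equation}\label{eq:w}
w_t(i)\le dh,\qquad \sum_{t\in I}w_t(i,j)\le\kappa\quad\text{for every period }I.
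\end{equation}

Except in one easy case, we assume that $n^\varepsilon\ge L^{C_0}$ for a large absolute constant $C_0$. We write $\Ot(y)$ for a quantity bounded by $L^cy$, where $c$ is an absolute constant that does not depend on $C_0$. A quantity is \emph{negligible} if it is $\e^{-\Omega(L)}$, and $\nu$ denotes a negligible quantity that may change from line to line. Note that $n^{\Oh(d)}\nu$ is still negligible. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with negligible probability.

The balanced allocation process will be called the \emph{free} process. In the \emph{confined} process, each load is moved at the end of round $t$ to the nearest point of $[a_t,c_t]$, where
\[
a_t=\lfloor ht\rfloor-L,\qquad c_t=\lfloor ht\rfloor+L .
\]
We call this step \emph{clipping}. For the free process put $a_t=-\infty$ and $c_t=\infty$. In either process, $X_i(t)$ is the load of bin $i$ after round $t$. We break ties by giving $D_t$ a uniformly random order and letting its first least loaded bin win.

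\begin{lemma}\label{lem:mono}
For a fixed ordered $D_t$, a round of either process preserves the coordinatewise order of load vectors and does not increase their $\ell_1$-distance.
\end{lemma}

\begin{proof}
Clipping has both properties. If $x\le x'$, $x_i=x_i'$ and $i$ wins in $x$, then $i$ wins in $x'$. So adding the ball preserves order. As in~\cite{CT}, the images of any $x$ and $x'$ lie between the images of $\min(x,x')$ and $\max(x,x')$, whose sums differ by $\|x-x'\|_1$.
\end{proof}

\begin{lemma}[First Key Lemma]\label{lem:key1}
There is a constant $C_1=C_1(\beta)>0$ with the following property. Suppose that $n\le m\le n^{1+\varepsilon}/L^{C_0}$. Fix $t\le m$, an integer $k$, and weights $0\le\pi_j\le n^{-\varepsilon}$ with $\sum_j\pi_j\le1$. In the confined process, w.o.p.,
\[
\sum_j\pi_j\,\I\{X_j(t)\ge k\}=
\begin{cases}
\Oh(\e^{-(k-ht)/2}+L^{-3})&\text{in all cases},\\
\Ot(\kappa)&\text{if }k\ge ht+\log_d(\varepsilon\log n)+C_1.
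\end{cases}
\]
\end{lemma}

\begin{lemma}[Second Key Lemma]\label{lem:key2}
Suppose that $n^\varepsilon\ge L^{C_0}$ and $0<\alpha\le L^{-20}$. In the free process, for every integer $b\ge1$,
\[
\sum_i\E\e^{\alpha X_i(t_b)}\le\Oh(n)\exp\big(\alpha ht_b+\Ot(\alpha^2\kappa)\,b\big).
\]
\end{lemma}

These lemmas are proved in Sections~\ref{sec:confined} and~\ref{sec:free}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We distinguish three cases. Note that $L\le(d\log n)^2$.

\smallskip\noindent\textbf{Case 1:} $n^\varepsilon<L^{C_0}$. The minimum of $\e^{\alpha X_i}$ over $i\in D_t$ is at most the average. So each round multiplies $\sum_i\E\e^{\alpha X_i}$ by at most $1+h(\e^\alpha-1)$. Take $\alpha=\sqrt{n/m}$. By Markov's inequality, with probability at least $1-1/n$ the maximum load is at most $hm+\Oh(\sqrt{m/n}\log n)$. This suffices, as $\sqrt{m/n}\le L^{C_0/2}\sqrt{m/n^{1+\varepsilon}}$.

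\smallskip\noindent\textbf{Case 2:} $n^\varepsilon\ge L^{C_0}$ and $m>n^{1+\varepsilon}/L^{C_0}$. Apply Lemma~\ref{lem:key2} with $b=\lceil m/(Tn)\rceil$ and $\alpha=\min\{L^{-20},\sqrt{n^{1+\varepsilon}/m}\}$. With probability $1-\Oh(1/n)$, the maximum load is at most
\[
ht_b+2\alpha^{-1}\log n+\Ot(\alpha\kappa)b=hm+\Ot\big(1+\sqrt{m/n^{1+\varepsilon}}\big).
\]
This suffices, as $1\le L^{C_0/2}\sqrt{m/n^{1+\varepsilon}}$.

\smallskip\noindent\textbf{Case 3:} $m\le n^{1+\varepsilon}/L^{C_0}$. Consider the confined process. Fix $t\le m$ and put $k=\lceil ht+\log_d(\varepsilon\log n)+C_1\rceil$. Call bin $j$ \emph{high} if $X_j(t)\ge k$. Call ball $u\le t$ \emph{high} if all its $d$ bins have load at least $k$ when it arrives. This requires $c_{u-1}\ge k$, so high balls belong to an interval $I$ of at most $Ln$ rounds.

Let $q_u(i)$ be the probability, given the earlier rounds, that ball $u$ is high and $i\in D_u$. Loads never decrease, so
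\begin{equation}\label{eq:high}
\sum_{u\in I}q_u(i)\le\sum_{j\ne i\text{ high}}\ \sum_{u\in I}w_u(i,j)=\Ot(\kappa)\qquad\text{w.o.p.}
\end{equation}
Here we used Lemma~\ref{lem:key1} with $\pi_j=\sum_{u\in I}w_u(i,j)/(2L\beta d^2)$, as~\eqref{eq:w} permits.

Let $\xi$ be any number such that w.o.p.\ $\sum_uq_u(i)\le\xi$ for all $i$. We claim that for every integer $l\ge1$,
\begin{equation}\label{eq:tail}
\Pr[\max_iX_i(t)>k+l]\le Ln\,(d\xi)^{dl}+\nu .
\end{equation}
Indeed, if a load exceeds $k+l$, then some ball $u\in I$ found all its bins at load at least $k+l$. These bins had received at least $dl$ high balls. For a fixed $d$-set $D$, the probability that $dl$ high balls meet $D$ before round $u$, while $\sum_{u'<u}q_{u'}(i)\le\xi$ for all $i$, is at most $(d\xi)^{dl}$. This follows by a union bound for each successive such ball. Since $D_u$ is independent of the past, summing over $u$ proves~\eqref{eq:tail}.

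By~\eqref{eq:high} we may take $d\xi\le n^{-\varepsilon/2}$. With $l=\lceil L/2\rceil$, we see that w.o.p.\ $\max_iX_i(t)<c_t$ for all $t\le m$. Then clipping never lowers a load, so by Lemma~\ref{lem:mono},
\begin{equation}\label{eq:dom}
\text{w.o.p.\ the confined process dominates the free process up to time $m$.}
\end{equation}
Finally, take $t=m$ and $l=\lceil6/(d\varepsilon)\rceil$ in~\eqref{eq:tail}. Its right side is then at most $2/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We continue Case 3 with $t=m$. If $d\ge1/\varepsilon$, then $l\le6$ above and we are done. So assume that $d<1/\varepsilon$, which gives $L=n^{o(1)}$.

For an edge $H$, apply Lemma~\ref{lem:key1} with $\pi_j=n^{-\varepsilon}\I\{j\in H\}$. It shows that w.o.p.\ $H$ has at most $y=\Ot(1)$ high bins. By Markov's inequality, the total sampling probability of the edges that violate this, summed over the rounds of $I$, is w.o.p.\ negligible. Suppose that $H\ni i$ has $y'\le y$ high bins other than $i$. A random $d$-subset of $H$ consists of $i$ and $d-1$ high bins with probability at most
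\[
\frac ds\cdot\frac{y'}{s-1}\Big(\frac y{s-1}\Big)^{d-2}\le\Big(\frac y{s-1}\Big)^{d-2}\sum_{j\ne i\text{ high}}\Pr[i,j\in D_u\mid H_u=H].
\]
By the second estimate in~\eqref{eq:high}, we may therefore take $\xi=n^{o(1)}/Q$, where $Q=n^\varepsilon s^{d-2}$. With $l=\lceil\log n/(d\log Q)\rceil+1$, the right side of~\eqref{eq:tail} is at most $n^{o(1)}Q^{-d}+\nu\le n^{-\varepsilon}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:light}]
If $n^\varepsilon\ge(\log n)^{4C}$, then the last term in Theorem~\ref{thm:main} is at most~$1$. Otherwise $d=\Oh(\log\log n)$ and $1/\varepsilon=\Omega(\log n/\log\log n)$. A load above $l$ requires a set $D_u$ that meets $dl$ earlier sets $D_t$. This has probability at most $n(\e\beta d/l)^{dl}$, which is below $1/n$ once $dl\ge3\log n/\log\log n$.
\end{proof}

\section{Shadows and the Fluid Equations}\label{sec:tools}

This section prepares the proofs of both key lemmas. Its statements apply to either process unless we say otherwise. Put
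\[
M=L^{20},\qquad\eta=L^{31}\kappa .
\]
A \emph{block} is an interval of rounds $(t_b,t_{b+1}]$, and \emph{epoch $b$} consists of the two blocks that make up $(t_b,t_{b+2}]$. We fix an epoch and condition on its initial loads $z_i=X_i(t_b)$. An \emph{array} $\bx=(x_j(t))$ assigns to every bin an integer trajectory over the epoch. The true loads form the random array $\bX$. Two arrays are \emph{near} if their trajectories differ for at most $2M$ bins.

\begin{definition}[Shadow]
The \emph{shadow} $Y_i$ of bin $i$ in the array $\bx$ is the following Markov chain, started at $z_i$. In round $t$ it draws its own independent copy of the ordered set $D_t$. It jumps by $1$ if the copy contains $i$, and $i$ would win with load $Y_i(t-1)$ against the loads $x_j(t-1)$ of the other bins in the copy. It is then clipped to $[a_t,c_t]$.
\end{definition}

Shadows of $i$ in two arrays can be coupled to agree until a copy contains both $i$ and another bin on which the arrays differ. Since $4dMT\kappa\le\eta/2$, it follows from~\eqref{eq:w} that
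\begin{equation}\label{eq:stable}
\begin{gathered}
\text{between near arrays, the joint law of at most $d$ independent shadows}\\
\text{changes by at most $\eta/2$ in total variation.}
\end{gathered}
\end{equation}
The same holds for shadows started at other times and values.

The \emph{profile} of an integer random variable $Y$ is the sequence $(\Pr[Y\ge k])_{k\in\mathbb Z}$. We write $p_{ik}(t)=\Pr[Y_i(t)\ge k]$. This is a function of the array. Functions of the array are evaluated at $\bX$ unless stated otherwise, and so are random variables.

Let $\win^D_{ik}(y)$ be the probability, over the order of $D$, that $i$ wins with load $k-1$ against the loads $(y_j)_{j\in D\setminus\{i\}}$. It is nondecreasing in $y$ and nonincreasing in $k$. For independent variables $(Y_j)_{j\in D}$ with profiles $p=(p_{jk})$, put
\[
F^D_{ik}(p)=(p_{i,k-1}-p_{ik})\,\E\win^D_{ik}(Y).
\]
This is the probability that $i$ wins and reaches load $k$, so $\sum_{i,k}F^D_{ik}(p)=1$. With $p=p(t-1)$, define
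\[
f_{ik}(t)=\sum_{D\ni i}w_t(D)(p_{i,k-1}-p_{ik})\win^D_{ik}(x(t-1)),\qquad
\bar f_{ik}(t)=\sum_{D\ni i}w_t(D)F^D_{ik}(p).
\]
Both lie in $[0,dh]$, and $p_{ik}(t)=p_{ik}(t-1)+f_{ik}(t)$ whenever $a_t<k\le c_t$.

\subsection{Replacing Bins by Shadows}

A pair $(g,g^*)$ of bounded nonnegative functions of the array is \emph{admissible} if $g(\bx)\le g^*(\bx')$ whenever $\bx$ and $\bx'$ are near. These functions may depend on the whole epoch.

\begin{lemma}[Cavity Lemma]\label{lem:cavity}
Let $J$ be a set of at most $d$ bins, let $t$ be a time in the epoch, and let $\varphi:\mathbb Z^J\to[0,1]$. Let $\langle\varphi\rangle$, a function of the array, be the expectation of $\varphi(Y_J(t))$ for independent shadows $Y_J=(Y_j)_{j\in J}$. For every admissible pair,
\[
\E[g\,\varphi(X_J(t))]\le\E[g^*(\langle\varphi\rangle+\eta)]+\e^{-L}\sup g .
\]
The same holds with $\varphi(X_J(t))$ and $\langle\varphi\rangle$ interchanged.
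\end{lemma}

\begin{proof}
Call round $u$ a \emph{$J$-round} if $D_u$ meets $J$. In a $J$-round, let $E_u=D_u$, and let $\tilde D_u$ be an independent copy of $D_u$ conditioned to avoid $J$. In other rounds, let $E_u=\emptyset$ and $\tilde D_u=D_u$. All these sets carry their orders. The law of $\tilde D_u$ given $E_u$ does not depend on $E_u$, so the sequences $E$ and $\tilde D$ are independent. Let $\tilde\bX$ be the process started at $z$ and driven by $\tilde D$. Let $S_u$ be the set of bins on which $\bX$ and $\tilde\bX$ have differed at some time up to $u$, and let $\mathcal G$ be the event that $|S_u|\le M$ throughout the epoch.

We first bound $\Pr[\mathcal G^c]$. The expected number of $J$-rounds is at most $2\beta d^2T=o(L^{10})$. While there have been at most $L^{10}$ of them, Lemma~\ref{lem:mono} shows that at most $2L^{10}$ bins differ at any one time. Until then, the conditional probabilities that $D_u$ contains a currently differing bin sum to at most $4\beta dTL^{10}=o(L^{19})$. The set $S_u$ grows only in such rounds and in $J$-rounds, by at most two bins each time. Chernoff bounds give $\Pr[\mathcal G^c]\le\e^{-2L}$.

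Next we construct shadows in $\tilde\bX$. For $j\in J$, let $E_{uj}=D_u$ if $j\in D_u$, and $E_{uj}=\emptyset$ otherwise. Let $(E'_{uj})$ have the same marginals and be independent over both $u$ and $j$. Compare the outcomes with zero, one, and several nonempty entries. This shows that the total variation distance between $(E_{uj})_{j\in J}$ and $(E'_{uj})_{j\in J}$ is at most $\sum_{j\ne j'\in J}w_u(j,j')+(d^2h)^2$. So we can couple the two families round by round, independently of $\tilde D$, so that they differ with probability $\Oh(d^2T\kappa)$. Let $Y_j$ be the shadow of $j$ in $\tilde\bX$ driven by $(E'_{uj})_u$. Given $\tilde D$, these shadows are independent.

If the two families agree, then $Y_J$ and $X_J$ agree until some $D_u$ contains a bin $j\in J$ and another bin of $S_{u-1}$. The set $S_{u-1}$ is determined by $\tilde D$ and the $E_{u'}$ with $u'<u$, and it increases with $u$. We sum the conditional probabilities of this event while $|S_{u-1}|\le M$, using~\eqref{eq:w}, and obtain
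\[
\Pr[\mathcal G,\ Y_J\ne X_J\mid\tilde D]\le\Oh(d^2T\kappa)+2dMT\kappa\le\eta/2 .
\]

Let $\tilde g$ be the supremum of $g$ over the arrays that differ from $\tilde\bX$ in at most $M$ bins. On $\mathcal G$ we have $g(\bX)\le\tilde g\le g^*(\bX)$, and $|\langle\varphi\rangle(\bX)-\langle\varphi\rangle(\tilde\bX)|\le\eta/2$ by~\eqref{eq:stable}. Since $\tilde g$ is determined by $\tilde D$, we also have $\E[\tilde g\,\varphi(Y_J(t))]=\E[\tilde g\,\langle\varphi\rangle(\tilde\bX)]$. Hence
\[
\big|\E[\tilde g\,\varphi(X_J(t))]-\E[\tilde g\,\langle\varphi\rangle(\bX)]\big|\le\eta\E\tilde g+2\e^{-2L}\sup g .
\]
Both claims follow by comparing $\tilde g$ with $g$ and $g^*$ on $\mathcal G$.
\end{proof}

Apply the lemma to $\varphi=\win^D_{ik}$ and the admissible pair $(gy,\,g^*(y+\eta))$, where $y=p_{i,k-1}(t-1)-p_{ik}(t-1)$. Summing over $D$ gives
\begin{equation}\label{eq:rates}
\E[g\,f_{ik}(t)]\le\E[g^*(\bar f_{ik}(t)+3dh\eta)]+dh\,\e^{-L}\sup g ,
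\end{equation}
and the same inequality with $f$ and $\bar f$ interchanged. Inequalities of this form imply concentration, as in Stein's method~\cite{Cha}.

\begin{lemma}\label{lem:conc}
Each of the following holds w.o.p.
\begin{enumerate}
\item[(a)] For fixed $t,k$ and weights as in Lemma~\ref{lem:key1}, $\sum_j\pi_j\I\{X_j(t)\ge k\}\le2\sum_j\pi_jp_{jk}(t)+\Ot(\kappa)$.
\item[(b)] In the free process, for fixed $i,k$ and a period $I$, $\sum_{t\in I}\bar f_{ik}(t)\le2\sum_{t\in I}f_{ik}(t)+\Ot(\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each part, let $W$ and $W'$ be the sums on the left and on the right, and put $\zeta=3\beta d\eta$. Both sums change by at most $\zeta$ between near arrays. For $W$ in (a), this holds because $2Mn^{-\varepsilon}\le\eta$. For the other sums it follows from~\eqref{eq:stable}, noting that $W'$ in (b) is an increment of $p_{ik}$. By Lemma~\ref{lem:cavity} or~\eqref{eq:rates}, every admissible pair satisfies
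\[
\E[gW]\le\E[g^*(W'+\zeta)]+n\e^{-L}\sup g .
\]
Let $y=(W-2W')/\zeta$ and $g=\exp\min\{y/6,L\}$. The pair $(g,2g)$ is admissible, so $\E[g(y-2)]\le n/\zeta\le n^2$. Now $g(y-2)\ge-6$ always, and $g(y-2)\ge\e^L$ when $y\ge6L$. Thus $\Pr[y\ge6L]\le(n^2+6)\e^{-L}$.
\end{proof}

We also need shadows to forget their initial values. The probability that a shadow jumps in a given round, not counting jumps cancelled by clipping, is at most $dh\le1/2$ and is nonincreasing in its value. In the \emph{meeting coupling} of two shadows of one bin in one array, they never jump in the same round until they meet, and afterwards they move together.

\begin{lemma}\label{lem:meet}
Let $u_0<\cdots<u_L$ be times during the meeting coupling, and let $r_0,\ldots,r_L$ be integers with $r_{j+1}\ge r_j+L^5$. The probability that both shadows lie in $[r_j-L^2,r_j]$ at time $u_j$ for every $j$, and have not met by time $u_L$, is at most $3^{-L}$.
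\end{lemma}

\begin{proof}
Before the shadows meet, each jump changes their distance by $1$, and decreases it with conditional probability at least $1/2$. Clipping from below does not increase the distance, and it cannot raise the upper shadow without making the two meet. On the stated event, in each interval $(u_j,u_{j+1}]$ the distance therefore starts at most $L^2$ and stays positive for at least $L^5-L^2$ jumps. By comparison with simple random walk, this has conditional probability $\Oh(L^2/L^{5/2})\le1/3$.
\end{proof}

\subsection{Comparison with the Fluid Equations}

\begin{lemma}[Comparison Lemma]\label{lem:compare}
Let $D$ be a $d$-set, and let $v$ and $(p_{ik})_k$, for $i\in D$, be profiles. Let $A\subseteq D\times\mathbb Z$ be such that $p_{ik}\ge v_k$ on $A$ and $p_{ik}\le v_k$ off $A$. Then
\[
\sum_{(i,k)\in A}\max\Big\{F^D_{ik}(p),\ \frac{(v_{k-1}-p_{ik})v_{k-1}^{d-1}}d\Big\}\le\sum_{(i,k)\in A}\frac{v_{k-1}^d-v_k^d}d .
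\]
\end{lemma}

\begin{proof}
If all $d$ profiles equal $v$, then symmetry gives $F^D_{ik}(v)=(v_{k-1}^d-v_k^d)/d$. Put $q_{ik}=\max\{p_{ik},v_k\}$. Off $A$ we have $q_{ik}=v_k$, so monotonicity of $\win$ gives $F^D_{ik}(q)\ge F^D_{ik}(v)$. Both families sum to $1$, and hence $\sum_AF^D_{ik}(q)\le\sum_AF^D_{ik}(v)$.

On $A$ we have $q_{ik}=p_{ik}$, so $F^D_{ik}(q)\ge F^D_{ik}(p)$. Also, a bin with load $k-1$ wins with probability at least $1/d$ when all its rivals have load at least $k-1$. So $F^D_{ik}(q)$ is at least the second entry of the maximum as well.
\end{proof}

The next lemma provides a travelling wave $v_k=U(k-t)$ for the fluid equations. Such waves are classical~\cite{HP}. We include a short construction by the martingale of Biggins~\cite{Big}.

\begin{lemma}\label{lem:wave}
There is a smooth decreasing bijection $U:\mathbb R\to(0,1)$ with $U(x)=\int_{x-1}^xU(y)^d\,dy$ for all $x$. It satisfies $-U'(x)=U(x-1)^d-U(x)^d$ and $|U''|\le d$. Moreover, $U(x)\le\e^{-x}$ and $1-U(-x)\le\e^{-x}$ for $x\ge0$.
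\end{lemma}

\begin{proof}
Let $u$ be uniform on $[0,1]$, and choose $\lambda>0$ with $d\E\e^{-\lambda u}=1$. Give the vertices of the infinite $d$-ary tree independent copies of $u$. For each vertex at depth $r$, multiply the values of $\e^{-\lambda u}$ at its strict ancestors, and let $W_r$ be the sum of these products. This is a martingale with mean $1$, and $\E W_{r+1}^2=d\E\e^{-2\lambda u}\,(\E W_r^2+d-1)$. As $d\E\e^{-2\lambda u}<1$, its second moments are bounded.

The limit $W$ thus has mean $1$, and it has the law of $\e^{-\lambda u}(W^{(1)}+\cdots+W^{(d)})$ for independent copies $W^{(j)}$. Hence $\Pr[W=0]=\Pr[W=0]^d$, and so $W>0$ almost surely. The function $U(x)=\E\exp(-\e^{\lambda x}W)$ is a decreasing bijection that solves the integral equation. Translate it so that $U(0)=1/2$.

Differentiating gives the claims about $U'$ and $U''$. The equation also gives $U(x)\le U(x-1)^d$, so $-U'\ge U(1-U)$. Thus $\log(U/(1-U))$ has derivative at most $-1$, which proves the tail bounds.
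\end{proof}

\section{The Confined Process}\label{sec:confined}

In this section we prove Lemma~\ref{lem:key1}. Put $\gamma=7L\eta$. We use a discretisation of the fluid equations with a small source term. Let $v_k(0)=\I\{k\le0\}$. For $t\ge1$, let $v_k(t)=1$ if $k\le a_t$, let $v_k(t)=0$ if $k>c_t$, and otherwise let
\begin{equation}\label{eq:v}
v_k(t)=\min\big\{1,\ v_k(t-1)+h\big(v_{k-1}(t-1)^d-v_k(t-1)^d\big)+h\gamma\big\}.
\end{equation}
Since $y-hy^d$ is increasing on $[0,1]$, each $v(t)$ is a profile. Each $v_k(t)$ is nondecreasing in $t$.

\begin{lemma}\label{lem:v}
Let $t\le2n^{1+\varepsilon}/L^{C_0}$. Then $v_k(t)\le3\e^{-(k-ht)/2}+L^{-3}$. Moreover, there is an absolute constant $C_2$ such that $v_k(t)=\Ot(\kappa)$ whenever $k\ge ht+\log_d(\varepsilon\log n)+C_2$.
\end{lemma}

\begin{proof}
For $\theta\ge0$, put $u_k(t)=U(k-ht-\theta)$ and $\Sigma(t)=\sum_{k>a_t}[v_k(t)-u_k(t)]_+$. By Lemma~\ref{lem:wave}, $\Sigma(0)\le2\e^{-\theta}$, and one round changes $u_k$ by $h(u_{k-1}^d-u_k^d)$ up to an error of $dh^2\le h\gamma$. So for $a_t<k\le c_t$,
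\[
[v_k(t)-u_k(t)]_+\le[v_k-u_k]_+-h[v_k^d-u_k^d]_++h[v_{k-1}^d-u_{k-1}^d]_++2h\gamma ,
\]
where the right side is evaluated at time $t-1$. The sum over $k$ telescopes, giving
\[
\Sigma(t)\le\Sigma(t-1)+hd\e^{1-L}+4Lh\gamma\le\Sigma(t-1)+5Lh\gamma .
\]
If $C_0$ is large then $5L\gamma ht\le L^{-3}$. For $k\ge ht$, the choice $\theta=(k-ht)/2$ proves the first claim. For $k<ht$ the claim is trivial.

For the second claim we use layered induction~\cite{ABKU}. For an integer $x\ge0$, let $S(x)$ be the largest value of $v_k(t)$ with $t$ in the stated range and $k\ge ht+x$. Then $S(x)=0$ for $x>L$. For $x\ge1$, sum~\eqref{eq:v} over the rounds up to $t$, grouped by the integer part of $h$ times their distance from $t$. Each group has at most $2/h$ rounds, and the source term acts in at most $2L/h$ rounds. Hence
\[
S(x)\le2\sum_{l\ge0}S(x-1+l)^d+2L\gamma .
\]
Put $R(x)=\max_{j\ge1}j^2S(x+j)$, which is nonincreasing. Since $j^2\sum_{l\ge j}l^{-4}\le4/3$, we get $R(x+1)\le3R(x)^d+2L^3\gamma$. So either $R(x+1)\le4L^3\gamma$ or $6R(x+1)\le(6R(x))^d$. By the first claim, $6R(x_0)\le1/\e$ for an absolute constant $x_0$. Therefore $R(x_0+r)\le\max\{4L^3\gamma,\exp(-d^r)\}$. Now take $r=\lceil\log_d(\varepsilon\log n)\rceil$.
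\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key1}]
Up to time $t_2$ we use the shadows of epoch $0$. For $b\ge1$, in the rounds $(t_{b+1},t_{b+2}]$ we use those of epoch $b$. We shall show that for each $t\le m$, w.o.p.,
\begin{equation}\label{eq:pv}
p_{ik}(t)\le v_k(t+n)+3\eta\qquad\text{for all }i,k .
\end{equation}
Lemmas~\ref{lem:conc}(a) and~\ref{lem:v} then complete the proof. Put $\rho=\e^{L/(2n)}\le1+L/n$ and
\[
\Phi(t)=\sum_{j=0}^n\rho^j\sum_{i,k}\big[p_{ik}(t)-2\eta-v_k(t+j)\big]_+ .
\]
Then $\Phi(0)=0$. Fix a round $t$. Omitting the indices $i,k$ on the left, define
\begin{gather*}
\chi_j=\I\{p_{ik}(t)-2\eta>v_k(t+j)\},\qquad\chi_j^*=\I\{p_{ik}(t-1)>v_k(t-1+j)\},\\
\delta_j=h\big(v_{k-1}(t-1+j)^d-v_k(t-1+j)^d\big)+h\gamma\le\eta .
\end{gather*}
Both indicators vanish unless $a_{t-1}<k\le c_t$. If $\chi_j=1$, then $v_k(t+j)<1$ and $a_{t+j}<k\le c_t$. In that case $p_{ik}(t)-p_{ik}(t-1)=f_{ik}(t)$ and $v_k(t+j)-v_k(t-1+j)=\delta_j$. Since $[y']_+-[y]_+\le\I\{y'>0\}(y'-y)$, the increase $\Delta\Phi$ in round $t$ satisfies
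\[
\Delta\Phi\le\sum_j\rho^j\sum_{i,k}\chi_j\,(f_{ik}(t)-\delta_j).
\]
The pair $(\chi_j,\chi_j^*)$ is admissible, by~\eqref{eq:stable} and because $dh\le\eta$. Apply Lemma~\ref{lem:compare} with the profile $v(t-1+j)$, and sum over $D$ with weights $w_t(D)$. As $w_t(i)\le dh$, this gives $\sum_{i,k}\chi_j^*\bar f_{ik}(t)\le\sum_{i,k}\chi_j^*(\delta_j-h\gamma)$. By~\eqref{eq:rates}, and since $\gamma-3d\eta\ge4L\eta$,
\begin{equation}\label{eq:Phi}
\E\Delta\Phi\le\E\sum_{i,k}\ \sum_j\rho^j\big((\chi_j^*-\chi_j)\delta_j-4Lh\eta\,\chi_j^*\big)+\nu .
\end{equation}

Fix $i,k$ with $\chi_0^*=1$, and write $p=p_{ik}(t-1)$. The indices with $\chi^*_j=1$ form an interval $\{0,\ldots,j^*\}$, and $\chi_j\le\chi_j^*$. For $j<j^*$ we have $v_k(t+j)<p\le1$, so the disjoint intervals $[v_k(t-1+j),v_k(t+j))$ have lengths $\delta_j$. Those with $\chi_j=0$ lie in $[p-3\eta,p]$. Adding the term $j^*$, we get $\sum_j\rho^j(\chi_j^*-\chi_j)\delta_j\le4\eta\rho^{j^*}$. On the other hand, $4Lh\eta\sum_{j\le j^*}\rho^j\ge4\eta(\rho^{j^*}-1)$. So each inner sum in~\eqref{eq:Phi} is at most $4\eta$, and $\E\Delta\Phi\le n$.

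We must also account for the change of shadows at time $t_{b+2}$. During the block $(t_{b+1},t_{b+2}]$, the old and new shadows of a bin have the same transition probabilities and stay in $[a_t,c_t]$. Apply Lemma~\ref{lem:meet} with times $u_j$ spaced $L^6$ periods apart and $r_j=c_{u_j}$. It shows that the two profiles at time $t_{b+2}$ differ by at most $3^{-L}$ in each entry. As $\rho^n=\e^{L/2}$, the change in $\Phi$ is negligible.

Thus $\E\Phi(t)\le n^4$ for $t\le m$. If~\eqref{eq:pv} fails then $\Phi(t)\ge\eta\e^{L/2}$, and by Markov's inequality this has negligible probability.
\end{proof}

\section{The Free Process}\label{sec:free}

In this section we prove Lemma~\ref{lem:key2}. Loads may now be far apart, and a shadow need not forget its initial value. We show that when it fails to do so, the potential has decreased by enough to pay for the change of shadows.

Fix epoch $b$ and condition on $z=X(t_b)$. Put
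\[
K=\lceil8\beta dT\rceil\le L^9,\qquad\K_i=\{z_i+1,\ldots,z_i+K\},\qquad\omega_i=\e^{\alpha z_i},\qquad\omega_D=\sum_{i\in D}\omega_i .
\]
Then $\omega_i\le\e^{\alpha k}\le2\omega_i$ for $z_i\le k\le z_i+K+1$. By~\eqref{eq:w} and a Chernoff bound, for $l\ge K$,
\begin{equation}\label{eq:gain}
\text{a bin or shadow gains at least $l$ during the epoch with probability at most $\e^{-l/2}$.}
\end{equation}
All estimates below are uniform in $\alpha$.

\subsection{The Cost of Changing Shadows}

For a period $I$ in the second block of the epoch, let $p^I_{ik}$ be the value of $p_{ik}$ at the start of $I$, and let $\delta^I_{ik}$ be its increase during $I$. Define the \emph{lag} of bin $i$ by
\[
\Lambda_i=\sum_I\sum_{k\in\K_i}\big[p^I_{ik}(1-p^I_{ik})-5\delta^I_{ik}\big]_+ .
\]
Let $P_i(y,k)$ be the probability that a shadow of $i$ with value $y$ at time $t_{b+1}$ is at least $k$ at time $t_{b+2}$. Put $g_{i,y}=\sum_{k\in\K_i}|p_{ik}(t_{b+2})-P_i(y,k)|$.

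\begin{lemma}\label{lem:forget}
In every array, $\sum_y\Pr[Y_i(t_{b+1})=y]\,g_{i,y}\le\Oh(L^{-2})\Lambda_i+\nu$.
\end{lemma}

\begin{proof}
Run two shadows $Y,Y'$ of $i$ independently in the first block, and under the meeting coupling in the second. The left side is at most $\E\min\{K,|Y(t_{b+2})-Y'(t_{b+2})|\}$. In both blocks, whenever $|Y-Y'|$ changes from a positive value, it changes by $1$ and decreases with conditional probability at least $1/2$. By~\eqref{eq:gain}, w.o.p.\ it changes at most $2K$ times. Comparison with reflected simple random walk shows that w.o.p.\ it never exceeds $2\sqrt{KL}\le2L^5$. As $T=L^8$, it now suffices to prove that
\begin{equation}\label{eq:notmet}
\Pr[Y(t_{b+2})\ne Y'(t_{b+2})]\le4(L+1)\tau+3^{-L},\qquad\text{where }\tau=16\Lambda_i/T+\e^{-L}.
\end{equation}

We may assume that $\tau<1/4$. Call level $k$ \emph{active} in period $I$ if $\tau\le p^I_{ik}\le1-\tau$. Active levels lie in $\K_i$, by~\eqref{eq:gain}. Call $I$ \emph{slow} if some active level has $\delta^I_{ik}<p^I_{ik}(1-p^I_{ik})/10$. A slow period contributes at least $\tau/4$ to $\Lambda_i$, so at most $T/4$ periods are slow.

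In any other period, the ratio $p_{ik}/(1-p_{ik})$ of each active level grows by a factor of at least $1.1$. So a level is active in at most $22L$ periods that are not slow. Hence at most $22K/L\le T/4$ of these periods have more than $L^2$ active levels. Call the remaining periods \emph{good}. There are at least $T/2$ of them.

Let $r_I=\max\{k:p^I_{ik}\ge\tau\}$. If $I$ has $l$ active levels, then at its start each shadow lies in $[r_I-l,r_I]$ with probability at least $1-2\tau$. If $l=0$ for some $I$, this proves~\eqref{eq:notmet}. Otherwise $r_I$ is always active. It is nondecreasing in $I$, and takes at least $T/(44L)$ distinct values on good periods. We can therefore select $L+1$ good periods whose values $r_I$ increase by at least $L^5$ each time. Lemma~\ref{lem:meet} now gives~\eqref{eq:notmet}.
\end{proof}

\subsection{A Corrected Exponential Potential}

For $p\in[0,1]$, let $V(p)$ be $U^{-1}(p)$ clipped to $[-L,L]$, with $V(0)=L$ and $V(1)=-L$. Define
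\[
Z=\int_0^1\e^{-\alpha V(u)}du,\qquad\psi(p)=\frac1Z\int_0^p\e^{-\alpha V(u)}du,\qquad G(p)=\frac{p-\psi(p)}\alpha .
\]
The function $\psi'$ is nondecreasing and takes values in $[\e^{-2\alpha L},\e^{2\alpha L}]$. So $G$ is concave, $G(0)=G(1)=0$, $G\ge0$ and $|G'|\le3L$. Let $\phi(y)=\sum_{k\le y}\e^{\alpha k}=\e^{\alpha y}/(1-\e^{-\alpha})$. Our potential is $\Psi=\sum_i\Psi_i$, where
\[
\Psi_i(t)=\phi(X_i(t))-\alpha\Gamma_i(t),\qquad\Gamma_i(t)=\sum_{k\in\K_i}\e^{\alpha k}G(p_{ik}(t)).
\]
Since $0\le\Gamma_i\le6L^{10}\omega_i$, we have
\begin{equation}\label{eq:Psi}
\phi(X_i)\ge\Psi_i\ge\tfrac12\phi(X_i)\ge\omega_i/(2\alpha).
\end{equation}
For $y\in\mathbb Z^D$, let $\hat y_i$ be $y_i$ clipped to $[z_i,z_i+K]$, and put
\[
B_D(y)=\e^{\alpha(1+\min_{i\in D}y_i)}-\frac\alpha d\sum_{i\in D}\phi(y_i),\qquad\hat B_D(y)=B_D(\hat y).
\]

\begin{lemma}\label{lem:edge}
In every array, at every time of the epoch, and for every $d$-set $D$,
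\begin{multline*}
\langle\hat B_D\rangle-\alpha\sum_{i\in D}\sum_{k\in\K_i}\e^{\alpha k}G'(p_{ik})F^D_{ik}(p)\\
\le-\frac{\alpha^2}d\sum_{i\in D}\Gamma_i-\frac\alpha2\sum_{i\in D}\omega_i\sum_{k\in\K_i}\Big[\frac{p_{ik}(1-p_{ik})}{2d}-F^D_{ik}(p)\Big]_++\alpha\nu\omega_D .
\end{multline*}
\end{lemma}

\begin{proof}
Let $\hat p$ be the profiles of the truncated shadows $\hat Y_i$, and put $\hat F_{ik}=F^D_{ik}(\hat p)$. Let $\hat U(x)$ equal $1$ for $x\le-L$, $U(x)$ for $-L<x\le L$, and $0$ for $x>L$. Then $\hat U(x)\le p$ for $x>V(p)$, and $\hat U(x)\ge p$ for $x\le V(p)$. So for each real $\theta$, Lemma~\ref{lem:compare} applies to $\hat p$ with
\[
v_k=\hat U(k-\theta),\qquad A=\{(i,k):k\le z_i+K+1,\ \ k-\theta>V(\hat p_{ik})\}.
\]
We integrate its conclusion against $Z^{-1}\alpha\e^{\alpha\theta}d\theta$ and substitute $x=k-\theta$. Consider one pair $(i,k)$ with $k\le z_i+K+1$, and write $p=\hat p_{ik}$.

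Its contribution to the left side is
\[
\e^{\alpha k}\psi'(p)\hat F_{ik}+\frac{\alpha\e^{\alpha k}}Z\int_{V(p)}^\infty\e^{-\alpha x}\Big[\frac{(\hat U(x-1)-p)\hat U(x-1)^{d-1}}d-\hat F_{ik}\Big]_+dx .
\]
Suppose that $k\in\K_i$ and $|V(p)|\le L-1$. Restrict the integral to $x<V(p)+1$. By Lemma~\ref{lem:wave} and H\"older's inequality,
\[
\int_{V(p)-1}^{V(p)}\big(U^d-pU^{d-1}\big)\ge p-p\cdot p^{1-1/d}\ge\frac{p(1-p)}2 .
\]
So the second term is at least $\frac12\alpha\omega_i[p(1-p)/(2d)-\hat F_{ik}]_+$. If $k\in\K_i$ and $|V(p)|>L-1$, then $p(1-p)$ is negligible, and the same bound holds up to $\alpha\nu\omega_i$. For $k\notin\K_i$ we discard the second term.

The contribution of $(i,k)$ to the right side is
\[
\frac{\alpha\e^{\alpha k}}d\cdot\frac1Z\int_{V(p)}^\infty\e^{-\alpha x}\mu(dx),\qquad\text{where }\mu(dx)=\big(\hat U(x-1)^d-\hat U(x)^d\big)dx .
\]
Both $\mu$ and the law of $V(u)$, for uniform $u\in[0,1]$, are probability measures on $[-L,L+1]$. Both have density $-U'$ on $(1-L,L)$, and this interval carries all but negligible mass. Hence the second factor is at most $\psi(p)+\nu$. For $p=1$ it is at most $1+\alpha\nu$, since both measures are then integrated in full and $\e^{-\alpha x}=1+\Oh(\alpha L)$. We use this sharper estimate for $k\le z_i$. As $\sum_k\e^{\alpha k}\psi(\hat p_{ik})=\E\phi(\hat Y_i)-\alpha\Gamma_i$, the right side is in total at most
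\[
\frac\alpha d\sum_{i\in D}\big(\E\phi(\hat Y_i)-\alpha\Gamma_i\big)+\alpha\nu\omega_D .
\]

Now substitute $\psi'=1-\alpha G'$ and use $\sum_{i,k}\e^{\alpha k}\hat F_{ik}=\E\e^{\alpha(1+\min_i\hat Y_i)}$. Every remaining occurrence of $\hat F$ carries a factor $\alpha$. We have $\hat F_{ik}=0$ for $k\le z_i$. By~\eqref{eq:gain}, $\hat F_{ik}$ is negligible for $k=z_i+K+1$, and $|\hat F_{ik}-F^D_{ik}(p)|$ is negligible for $k\in\K_i$. Rearranging proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key2}]
Consider a round $t$ of the second block. We write $\Delta$ for the increase in this round, and evaluate $X$, $p$, $\Gamma$ and $\Psi$ at time $t-1$ unless another time is shown. An \emph{error term} $\mathrm{err}_t$ is a nonnegative number whose sum over the block is $\Ot(\alpha\kappa)\sum_i\omega_i$.

\smallskip\noindent\textbf{Step 1: the loads.} By the definition of $B_D$,
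\[
\E\Delta\sum_i\phi(X_i)=\sum_Dw_t(D)\E B_D(X_D)+\frac\alpha d\sum_iw_t(i)\E\phi(X_i).
\]
We have $B_D(X_D)-\hat B_D(X_D)\le\e^\alpha\sum_{i\in D}(\e^{\alpha X_i}-\e^{\alpha\hat X_i})$, and by~\eqref{eq:gain} this has expectation at most $\alpha\nu\omega_D$. The range of $\hat B_D$ has length $\Oh(\alpha K\omega_D)$. So Lemma~\ref{lem:cavity}, with $g=g^*=1$, gives
\[
\sum_Dw_t(D)\E B_D(X_D)\le\sum_Dw_t(D)\E\langle\hat B_D\rangle+\mathrm{err}_t .
\]

\smallskip\noindent\textbf{Step 2: the shadows.} Let $\sigma=3L-G'$, extended by constants outside $[0,1]$. It is nondecreasing, with values in $[0,6L]$. Fix $i$ and $k\in\K_i$, and omit them from the notation. By concavity,
\[
-\Delta G(p)\le-G'(p(t))f(t)=\sigma(p(t)-2\eta)f(t)-3Lf(t)+\big(\sigma(p(t))-\sigma(p(t)-2\eta)\big)f(t).
\]
Since $f(t)=p(t)-p(t-1)\le\eta$, the sum of the last term over the block is at most
\[
\int_0^1\big(\sigma(u+\eta)-\sigma(u-2\eta)\big)\,du\le18L\eta .
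\]
To the first term we apply~\eqref{eq:rates} with the admissible pair $(\sigma(p(t)-2\eta),\sigma(p(t-1)))$. To the second we apply its reverse with $g=g^*=1$. This gives
\[
-\alpha\E\Delta\sum_i\Gamma_i\le-\alpha\sum_i\sum_{k\in\K_i}\e^{\alpha k}\E\big[G'(p_{ik})\bar f_{ik}(t)\big]+\mathrm{err}_t .
\]

\smallskip\noindent\textbf{Step 3: one block.} Add these estimates, apply Lemma~\ref{lem:edge}, and use the subadditivity of $[\cdot]_+$ to sum over $D$. With $h_i=w_t(i)/d\le h$, we get
\[
\E\Delta\Psi\le\sum_i\E\Big(\alpha h_i\Psi_i-\frac{\alpha\omega_i}2\sum_{k\in\K_i}\Big[\frac{h_i}2p_{ik}(1-p_{ik})-\bar f_{ik}(t)\Big]_+\Big)+\mathrm{err}_t .
\]
By~\eqref{eq:Psi} we have $\Psi_i\ge K\omega_i$, so the right side is increasing in $h_i$. We may therefore replace each $h_i$ by $h$. Since $hn\ge1$, over a period $I$ we have
\[
\sum_{t\in I}\Big[\frac h2p_{ik}(1-p_{ik})-\bar f_{ik}(t)\Big]_+\ge\Big[\frac{p^I_{ik}(1-p^I_{ik})-\delta^I_{ik}}2-\sum_{t\in I}\bar f_{ik}(t)\Big]_+ .
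\]
By Lemma~\ref{lem:conc}(b), w.o.p.\ this is at least $\frac12[p^I_{ik}(1-p^I_{ik})-5\delta^I_{ik}]_+-\Ot(\kappa)$. We iterate over the block, using $1\le(1+\alpha h)^{Tn}\le\e^{\alpha\beta T}\le2$, and obtain
\begin{equation}\label{eq:block}
\E\Psi(t_{b+2})\le\e^{\alpha\beta T}\E\Psi(t_{b+1})-\frac\alpha4\sum_i\omega_i\E\Lambda_i+\Ot(\alpha\kappa)\sum_i\omega_i .
\end{equation}

\smallskip\noindent\textbf{Step 4: changing shadows.} We now mark the epoch by a superscript. At time $t_{b+2}$, the shadow of $i$ from epoch $b+1$ has profile $P_i(y,\cdot)$, where $y=X_i(t_{b+1})\ge z_i$. Since $G\ge0$ and $G(1)=0$, at that time
\[
\Psi_i^{b+1}-\Psi_i^b=\alpha(\Gamma_i^b-\Gamma_i^{b+1})\le\alpha\sum_{k\in\K_i}\e^{\alpha k}\big(G(p_{ik})-G(P_i(y,k))\big)\le6L\alpha\omega_i\,g_{i,y}.
\]
For each fixed $y\in[z_i,z_i+K]$, the pair $(g_{i,y},\,g_{i,y}+K\eta)$ is admissible by~\eqref{eq:stable}. Apply Lemma~\ref{lem:cavity} at time $t_{b+1}$ to the indicator of the value $y$, and sum over $y$. Together with~\eqref{eq:gain} and Lemma~\ref{lem:forget}, this gives
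\[
\E g_{i,X_i(t_{b+1})}\le\Oh(L^{-2})\E\Lambda_i+\Ot(\kappa).
\]
So the negative term in~\eqref{eq:block} pays for the change of shadows, up to a further $\Ot(\alpha\kappa)\sum_i\omega_i$. By~\eqref{eq:Psi}, $\sum_i\omega_i\le2\alpha\Psi^b(t_{b+1})$. Removing the conditioning on $z$, we conclude that
\[
\E\Psi^{b+1}(t_{b+2})\le\exp\big(\alpha\beta T+\Ot(\alpha^2\kappa)\big)\,\E\Psi^b(t_{b+1}).
\]
Finally, \eqref{eq:gain} and~\eqref{eq:Psi} give $\E\Psi^0(t_1)=\Oh(n/\alpha)$ and $\sum_i\e^{\alpha X_i(t_b)}\le2\alpha\Psi^{b-1}(t_b)$. As $ht_b=\beta Tb$, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Every hypergraph in this section is a partition of $[n]$ into $s$-sets, and so is regular. We use the fact that multinomial counts are negatively associated~\cite{JP}. In particular, the probability that all the counts stay below given thresholds is at most the product of the individual probabilities.

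\begin{proof}[Proof of (i)]
We first raise many bins by the layered argument of~\cite{ABKU}. We then find a $d$-set of these bins that is chosen repeatedly, as in the lower bounds of~\cite{KP,GMP}.

Put $N=\lfloor sn^{1-\varepsilon}/2\rfloor\le n/2$. Use independent uniformly random partitions in the first $m-N$ rounds, and one further independent random partition in all of the last $N$ rounds. In the first part, a pair is visible in each round with probability at most $s/n$. By Chernoff and union bounds, the sequence is $\varepsilon$-visible with probability $1-o(1)$. By averaging, it suffices to prove the load bound with probability $1-o(1)$ over the partitions and balls together. Under this joint law, $D_1,\ldots,D_{m-N}$ are independent uniform $d$-subsets of $[n]$.

Let $t=m-n$. Apply Lemma~\ref{lem:key1} with $\pi_j=1/n$, sum over $t/n<k\le c_t$, and use~\eqref{eq:dom}. With probability $1-o(1)$ we get $\sum_j[X_j(t)-t/n]_+=\Oh(n)$. The sum of the negative parts is the same. So at least half of the bins have load at least $k_0$, for an integer $k_0=m/n-\Oh(1)$.

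Divide the following rounds into phases $j=0,1,\ldots$ of lengths $\lfloor n/2^{j+2}\rfloor$. These end by round $m-N$. Define $\rho_0=1/2$ and $\rho_{j+1}=2^{-j-4}(\rho_j/4)^d$. Summing the increments of $d^{-j}\log(1/\rho_j)$ gives $\rho_j\ge\exp(-7d^j)$. Thus $\rho_j\ge n^{-\varepsilon/d}$ for $j\le r:=\lfloor\log_d(\varepsilon\log n)\rfloor-4$.

Suppose that at least $\rho_jn$ bins have load at least $k_0+j$ when phase $j<r$ begins. While fewer than $\rho_{j+1}n$ bins have a larger load, at least $\rho_jn/2$ bins have exactly this load. Each ball then raises one of them with probability at least $(\rho_j/4)^d$. By a Chernoff bound, the phase ends with at least $\rho_{j+1}n$ bins of load at least $k_0+j+1$, except with probability $\e^{-\Omega(\sqrt n)}$. So with probability $1-o(1)$, at time $m-N$ at least $n^{1-\varepsilon/d}$ bins have load at least $k_0+r$. Call these bins \emph{high}.

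Let $Q=n^\varepsilon s^{d-2}$ and $l=\lfloor\log n/(d\log Q)\rfloor-1$. If $l\le0$ we are done, so assume that $l\ge1$. In this paragraph, constants in $\Omega(\cdot)$ may depend on $d$ and $\varepsilon$. Inside each edge of the last partition, choose $\lfloor s/d\rfloor$ disjoint $d$-sets at random. This gives at least $n/(2d)$ sets. The events that they consist of high bins are pairwise negatively correlated. By Chebyshev's inequality, $\Omega(n^{1-\varepsilon})$ of them do so with probability $1-o(1)$. Each of the last $N$ balls chooses a given one of these sets with probability at least $s^{1-d}/n$, and $Ns^{1-d}/n\ge1/(3Q)$. As $dl\le1/\varepsilon$, the set is chosen at least $dl$ times with probability $\Omega(Q^{-dl})$, and $Q^{-dl}\ge n^{2\varepsilon-1}$. By negative association, with probability $1-o(1)$ this happens to some set of high bins.

One bin of that set then has load at least $k_0+r+l=m/n+\ell^*-\Oh(1)$.
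\end{proof}

\begin{proof}[Proof of (ii)]
Split $[n]$ into groups whose sizes are multiples of $s$ between $2n^\varepsilon$ and $6n^\varepsilon$. In each of $n$ rounds, independently partition every group into $s$-sets at random. A pair is visible in a given round with probability at most $s/(2n^\varepsilon)$. By Chernoff and union bounds, some outcome is $\varepsilon$-visible. Repeat that outcome in every period.

The number of balls that enter a group of size $g$ is binomial with mean $\mu=mg/n\ge2n^\varepsilon$. By the standard moderate deviation estimate, it exceeds $\mu+\sqrt{(1-\varepsilon)\mu\log n}$ with probability $n^{-(1-\varepsilon)/2+o(1)}$. There are at least $n^{1-\varepsilon}/6$ groups, so by negative association this happens to some group with probability $1-o(1)$. Whatever rule is used, the average load in that group is at least
\[
\frac mn+\sqrt{\frac{(1-\varepsilon)\,m\log n}{6\,n^{1+\varepsilon}}}.\qedhere
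\]
\end{proof}

\end{document}
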